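# Minimax estimation of Reeb spaces in Gromov–Wasserstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mapper is often run with several filters at once, and these filters are often learned from noisy data. Its target is then the Reeb space of an unknown vector-valued map. We study how accurately this target, seen as a metric measure space, can be estimated from $n$ noisy values of a $\beta$-Hölder filter with $k$ components on a $d$-dimensional manifold. For one or two filters, the minimax rate in $p$-Gromov–Wasserstein distance is $n^{-\beta/(p(2\beta+d))}$. For any $k<d$ and $p=1$, it is $n^{-\min\{\beta/(2\beta+d),\,1/k\}}$. Both statements hold up to logarithmic factors, and both rates are attained by Mapper with single-linkage clustering. The Morse assumption is replaced by two volume inequalities, which we prove for almost every quadratic perturbation of any $C^2$ map. We also obtain the optimal stability exponent for Reeb spaces, and confidence balls whose coverage needs no nondegeneracy assumption.

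## 1 Introduction

The Mapper algorithm of Singh, Mémoli and Carlsson (2007) summarizes a dataset by clustering it within overlapping ranges of a *filter*. Its population counterpart is obtained by collapsing each connected component of each fiber of the filter to a point. This is the Reeb graph for a scalar filter, and the *Reeb space* for a vector-valued one (Edelsbrunner, Harer and Patel, 2008).

Oulhaj, Carrière and Michel (2025) proposed to regard these objects as metric measure spaces, with the Hausdorff distance between components as metric and the law of the data as measure. They bounded the expected $p$-Gromov–Wasserstein distance between Mapper and the Reeb graph by $n^{-\nu/(d+\alpha)}$, where $\nu=\min\{1/2,\,d/(p(d+1))\}$ and $\alpha>0$ is arbitrary. Their filter is a known scalar Morse function, and their clusters are the true connected components of the preimages. They ask for minimax rates, for estimated filters, for vector-valued filters and for confidence regions. *This article treats these four questions together.*

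There are two obstacles. Morse theory is not available for vector-valued maps, whose generic singularities admit no finite classification in general dimensions. Moreover, a lower bound must separate Reeb spaces under every possible matching, and local errors on the filter may cancel out along the singular set.

**Contributions.**

- **We determine the minimax rate and show that Mapper attains it** (Theorem 4.1 and Corollary 4.2). The bounds match up to logarithms for all $p$ and $\beta\ge2$ when $k\le2$. They match for all $k$ when $p=1$, when $(k-2)\beta\le d$, or when the sampling measure is known. The clusters are computed from the point cloud.
- **We give a substitute for the Morse condition in all dimensions.** *Tame* filters are defined by two volume inequalities. They include all Morse functions and almost every quadratic perturbation of any $C^2$ map (Theorem 3.3). Their Reeb spaces are stable with the optimal exponent $1/p$ (Theorem 3.4).
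- **We construct confidence balls around Mapper** (Theorem 6.1). They are valid without tameness, and their radius has the order of the risk bound when the filter is tame.

**Related work.** For an exactly observed scalar filter, Carrière, Michel and Oudot (2018) obtain minimax rates in bottleneck distance. Brown et al. (2021) and Bjerkevik, Blaser and Salbu (2025) approximate Reeb graphs in interleaving distance, and Pegoraro, Conforti and Carrière (2026) build confidence regions for that distance.

For vector-valued filters, Munch and Wang (2016) and Dey, Mémoli and Wang (2017) prove deterministic approximation results. The closest statistical work is Carrière and Michel (2022), which allows estimated and multivariate filters. It gives upper bounds in Gromov–Hausdorff distance, for a pseudometric defined by filter values and without a measure.

Persistence diagrams of noisy signals are studied by Bubenik et al. (2009) and Henneuse (2024), and the stability of a single regular fiber by Chen (2022). We know of no earlier minimax lower bound for Reeb graphs or Reeb spaces in Gromov–Wasserstein distance.

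Several tools are borrowed. Tameness is a margin condition in the spirit of Mammen and Tsybakov (1999). Its genericity combines the covering of near-critical values of Yomdin (1983) with the prevalence viewpoint of Hunt, Sauer and Yorke (1992). Our use of moment-matched priors follows Lepski, Nemirovski and Spokoiny (1999).

**Summary.** Section 2 recalls the definitions. Section 3 introduces tame filters and states their genericity and stability. Section 4 states the main result and proves the upper bound. Section 5 proves the lower bound, and Section 6 treats confidence regions. The remaining proofs are in the appendices.

## 2 Background

Throughout, $M$ is a smooth compact connected Riemannian manifold of dimension $d$, without boundary, isometrically embedded in some $\mathbb R^{d'}$. Its geodesic distance is $\mathrm d$, its diameter is $\mathsf D$, and $\mathrm{Vol}$ is its volume measure normalized to mass one. We fix $1\le k<d$ and $1\le p<\infty$, and set
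$$m=d-k+1\ge2,\qquad \ell(s)=\log(e+1/s).$$
The letters $c,C$ denote positive constants depending only on $M,k,p$ and on the parameters $\beta,K,L$ introduced below. The sample size $n$ is always assumed large enough.

### 2.1 Reeb spaces and Mapper complexes

**Definition 1 (Reeb space).** Let $f:M\to\mathbb R^k$ be continuous. The *contour* $[x]_f$ is the connected component of $x$ in $f^{-1}(f(x))$. The Reeb space of $f$ is the set of contours.

Given a finite set $P\subset M$, a map $g:P\to\mathbb R^k$ and a resolution $\delta>0$, we compute Mapper as follows.

1. Cover $\mathbb R^k$ by the cubes $U_j=\delta\,(j+[0,3/2)^k)$, $j\in\mathbb Z^k$.
2. In each $g^{-1}(U_j)$, join the points at distance at most $\sqrt\delta$. The connected components of this graph are the *clusters*.
3. Take the nerve of the family of all clusters.

The *cells* are the cubes $\frac\delta2(j+[0,1)^k)$. Two points of one cell belong to the same $U_j$'s.

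### 2.2 Geometry of metric measure spaces

An *mm-space* is a complete separable metric space with a Borel probability measure. Let $W_p$ be the Wasserstein distance. The distance $\mathrm{GW}_p$ of Sturm (2006) is the infimum of $W_p$ over isometric embeddings of two mm-spaces into a common space. The variant of Mémoli (2011) is
$$\widehat{\mathrm{GW}}_p(S_1,S_2)=\tfrac12\inf\big\|\mathrm d_1(Z_1,Z_1')-\mathrm d_2(Z_2,Z_2')\big\|_{L^p},$$
where $(Z_1,Z_2)$ and $(Z_1',Z_2')$ are independent copies of a coupling. Both satisfy the triangle inequality. We have $\widehat{\mathrm{GW}}_p\le \mathrm{GW}_p$ and $\mathrm{GW}_1\le\mathrm{GW}_p$. On a space of diameter at most $\mathsf D$, we also have $W_p^p\le\mathsf D^{p-1}W_1$.

## 3 Reeb spaces and Mapper complexes as metric measure spaces

### 3.1 Hausdorff distance on Reeb spaces

Let $\mathcal K(M)$ be the space of nonempty compact subsets of $M$, with the Hausdorff distance $\mathrm d_H$. Set $\pi_f(x)=[x]_f$. If $x_j\to x$, every limit point of $[x_j]_f$ is a connected subset of the fiber of $x$ that contains $x$, so it lies in $[x]_f$. Hence $x\mapsto\mathrm d(z,[x]_f)$ is lower semicontinuous for each $z$, and $\pi_f$ is Borel.

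Given a probability measure $\mu$ on $M$, we write $\mathrm R_f$ for the closure of the set of contours, equipped with $\mathrm d_H$ and the pushforward $\pi_f\mu$. For $k=1$, this is the space of Oulhaj, Carrière and Michel (2025).

Let $L\ge1$. We call $f$ *$L$-smooth* if it is $C^2$ and its first two covariant derivatives have operator norm at most $L$. Define
$$\sigma_f(x)=\min_{|w|=1}|\nabla\langle w,f\rangle(x)|,\qquad \kappa_f(x)=\min_{z\in[x]_f}\sigma_f(z).$$
Thus $\sigma_f$ is the smallest singular value of $Df$. It is $L$-Lipschitz and bounded by $L$.

The following lemma contains all the local geometry we need. The results of this section are proved in Appendix A.

**Lemma 3.1.** *Let $f$ be $L$-smooth. In (a) and (b), let $\Gamma=[x]_f$ and assume $\kappa=\kappa_f(x)>0$.*

*(a) If $\mathrm d(z,\Gamma)\le\kappa/L$, then $\mathrm d(z,\Gamma)\le2|f(z)-f(x)|/\kappa$. Consequently, a connected set that comes within $\kappa/L$ of $\Gamma$, and on which $|f-f(x)|\le r<\kappa^2/(2L)$, lies within $2r/\kappa$ of $\Gamma$.*

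*(b) If $\mathrm d(z,\Gamma)\le\kappa/L$ and $r=|f(z)-f(x)|\le\kappa^2/(16L)$, then $\mathrm d_H([z]_f,\Gamma)\le4r/\kappa$.*

*(c) If $\sigma_f(z)\ge s>0$ and $|y-f(z)|\le s^2/(4L)$, then $f^{-1}(y)$ has a point within $2|y-f(z)|/s$ of $z$.*

*(d) There is $c_0>0$ with the following property. If $s=\sigma_f(z)$ and $0<t\le\rho\le c_0s$, then $B(z,\rho)\cap f^{-1}(B(f(z),t))$ has volume at least $c\rho^{d-k}t^k$. If moreover $t\le s\rho/8$, its volume is at least $c\rho^{d-k}t^k/s$.*

### 3.2 Tame filters

**Definition 2 (Tame filter).** A $C^2$ map $f:M\to\mathbb R^k$ is *$K$-tame* if, for every $s>0$,
$$\mathrm{Vol}\{\sigma_f\le s\}\le Ks^m\ell(s)^3,\qquad \mathrm{Vol}\{\kappa_f\le s\}\le Ks^2\ell(s)^3. \tag{1}$$
It is *tame* if this holds for some $K$.

If $\mu$ has density at most $L$, the second inequality shows that $1/\kappa_f$ is integrable. For each fixed $A$ and all small $\delta$, it follows that
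$$\mu\{\kappa_f\le A\sqrt\delta\}+\int\frac{\delta}{\kappa_f}\,d\mu\le C_A\,\delta\,\ell(\delta)^3. \tag{2}$$

**Proposition 3.2.** *Every Morse function on $M$ is tame.*

**Theorem 3.3 (Genericity).** *Let $f_0:M\to\mathbb R^k$ be any $C^2$ map. For Lebesgue-almost every $(A,b)\in\mathbb R^{k\times d'}\times\mathbb R^k$, the map $x\mapsto f_0(x)+Ax+|x|^2b$ is tame.*

### 3.3 Stability with respect to the change of filter

**Theorem 3.4.** *Let $f,g$ be $L$-smooth, with $\|f-g\|_\infty\le\varepsilon$. If $\kappa_f(x)\ge6\sqrt{L\varepsilon}$, then*
$$\kappa_g(x)\ge\kappa_f(x)/2,\qquad \mathrm d_H([x]_f,[x]_g)\le8\varepsilon/\kappa_f(x).$$
*If in addition $f$ is $K$-tame, $\mu$ has density at most $L$ and $\varepsilon$ is small, then*
$$\mathrm{GW}_p(\mathrm R_f,\mathrm R_g)\le C\big(\varepsilon\,\ell(\varepsilon)^3\big)^{1/p}.$$

Only one of the two maps has to be tame. The exponent $1/p$ is optimal (Remark 2). The earlier exponent, for two scalar Morse functions, was $\min\{1/2,\,d/(p(d+1))\}$.

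### 3.4 Mapper complexes as metric measure spaces

The clusters containing a point $x\in P$ form a simplex of the nerve. We represent this simplex by the set $\Delta(x)$ of points of $P$ that lie in exactly the same clusters as $x$. Suppose that $P$ contains a sample $X_1,\dots,X_n$ with empirical measure $\mu_n$. The sets $\Delta(x)$, with the metric $\mathrm d_H$ and the measure $\Delta\mu_n$, form an mm-space $\mathbb M_n$. Points of $P$ outside the sample carry no mass.

## 4 Minimax bounds for Reeb spaces and Mapper complexes

We observe $n$ independent pairs
$$(X_i,Y_i),\qquad X_i\sim\mu,\qquad Y_i=f(X_i)+\xi_i,$$
where $\xi_i$ is a standard Gaussian vector of $\mathbb R^k$, independent of $X_i$. We fix $\beta\ge2$ and make two assumptions.

**Assumption 1.** The filter $f$ is $L$-smooth and $K$-tame. It extends to a map on $\mathbb R^{d'}$ whose $\beta$-Hölder norm is at most $L$.

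**Assumption 2.** The density of $\mu$ with respect to $\mathrm{Vol}$ lies in $[1/L,L]$.

### 4.1 Main result

We first specify the estimator. Set
$$h_n=(\log n/n)^{1/(2\beta+d)},\qquad \varepsilon_n=h_n^\beta,\qquad \delta=C_1\varepsilon_n,$$
where $C_1$ is a large constant. Let $P$ consist of the sample and a $c\delta$-net of $M$ with $O(\delta^{-d})$ points, where $c$ is small. No observation is needed at the points of the net.

For $x\in P$, put $g(x)=\sum_iw_iY_i$, where $w$ minimizes
$$\Phi(w)=\log n\sum_iw_i^2+\sum_{|\alpha|<\beta}\Big(\sum_iw_i(X_i-x)^\alpha-\mathbf 1_{\alpha=0}\Big)^2 \tag{3}$$
among weights supported on $\{i:|X_i-x|\le h_n\}$. Here $\alpha$ runs over multi-indices of $\mathbb R^{d'}$. This is a ridge version of local polynomial regression (Stone, 1982; Bickel and Li, 2007). Our estimator is the Mapper $\mathbb M_n$ built from $(P,g,\delta)$.

**Theorem 4.1.** *Let $r_n=n^{-\beta/(2\beta+d)}$. The suprema below are over all $(f,\mu)$ satisfying Assumptions 1 and 2.*

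*(i) Mapper satisfies*
$$\sup\ \mathbb E\,\mathrm{GW}_p(\mathrm R_f,\mathbb M_n)\le C\big((r_n+n^{-1/k})\log^4n\big)^{1/p}.$$
*The net can be omitted if $(d_p-2)\beta\le d$, where $d_p=k+(d-k)/\min(p,2)$. If $\mu$ is known, the term $n^{-1/k}$ can be removed by placing the mass on points simulated from $\mu$.*

*(ii) If $K$ and $L$ exceed constants depending only on $M,k,\beta$, then every estimator $\hat S_n$ with values in mm-spaces satisfies*
$$\sup\ \mathbb E\,\mathrm{GW}_p(\mathrm R_f,\hat S_n)\ge c\,\big(r_n/\log^5n\big)^{1/p}+c\,n^{-1/k}.$$
*The first term remains a lower bound when $\mu=\mathrm{Vol}$ is known and $\mathrm{GW}_p$ is replaced by $\widehat{\mathrm{GW}}_p$.*

The inequality $n^{-1/k}\le r_n$ is equivalent to $(k-2)\beta\le d$. This gives the following rates.

**Corollary 4.2.** *For $K,L$ as in (ii), and up to logarithmic factors, the minimax risk is*

- *$n^{-\beta/(p(2\beta+d))}$ if $k\le2$, if $(k-2)\beta\le d$, or if $\mu=\mathrm{Vol}$ is known;*
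- *$n^{-\min\{\beta/(2\beta+d),\,1/k\}}$ if $p=1$, for all $k<d$ and $\beta\ge2$.*

*In each case it is attained by Mapper.*

**Remark 1.** For $\beta=2$, $p\ge2$ and $k\le4$, the condition $(d_p-2)\beta\le d$ holds in every dimension. Mapper on the sample alone is then optimal. It uses only the observations, their pairwise distances and the tuning parameters.

### 4.2 Approximation–estimation decomposition

Both spaces lie in $\mathcal K(M)$. As in Oulhaj, Carrière and Michel (2025), we write
$$\mathrm{GW}_p(\mathrm R_f,\mathbb M_n)\le W_p(\pi_f\mu,\Delta\mu_n)\le \mathrm E_n+\mathrm A_n, \tag{4}$$
where
$$\mathrm E_n=W_p(\pi_f\mu,\pi_f\mu_n),\qquad \mathrm A_n^p=\frac1n\sum_{i=1}^n\mathrm d_H([X_i]_f,\Delta(X_i))^p.$$

### 4.3 The estimation error

We first show that a tame Reeb space is $k$-dimensional away from its singular contours.

**Lemma 4.3.** *Let $0<\eta\le s\le2L$. An $\eta$-separated family of contours with $s/2<\kappa_f\le s$ has at most $Cs^2\ell(s)^3(s\eta)^{-k}$ members.*

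*Proof.* On each contour $\Gamma_i$ of the family, choose a point $z_i$ minimizing $\sigma_f$. Set
$$E_i=B(z_i,c's)\cap f^{-1}(B(f(z_i),c''s\eta)),$$
where $c'$ is small and $c''$ is much smaller. By Lemma 3.1(b), every contour meeting $E_i$ is at Hausdorff distance less than $\eta/2$ from $\Gamma_i$. The $E_i$ are therefore disjoint. They lie in $\{\sigma_f\le2s\}$, and each has volume at least $cs^{m-2}(s\eta)^k$ by Lemma 3.1(d). The first inequality in (1) concludes the proof. ∎

**Proposition 4.4.** *With $u=n^{-1/\max(k,2)}$, we have $\mathbb E\,\mathrm E_n^p\le Cu\log^4n$.*

*Proof.* It suffices to treat $p=1$. We use chaining, as in Boissard and Le Gouic (2014) and Weed and Bach (2019), separately on each shell of $\kappa_f$.

By duality, $\mathrm E_n$ is the supremum of $\int\phi\circ\pi_f\,d(\mu_n-\mu)$ over $1$-Lipschitz functions $\phi:\mathcal K(M)\to[0,\mathsf D]$. The set $\{\kappa_f\le\sqrt u\}$ contributes at most $Cu\log^3n$ in expectation. The rest of $M$ is covered by the $O(\log n)$ shells $S=\{s/2<\kappa_f\le s\}$, where $s=2^j\sqrt u\le2L$ and $j\ge1$.

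Fix a shell. Let $\eta_i=2^{-i}s$ for $0\le i\le i_*$, where $i_*$ is the last index with $s\eta_i\ge u$. Take maximal $\eta_i$-separated families of contours of $S$, with cardinalities $N_i$. Project each contour to the finest family, and then successively to the coarser ones. This writes $\phi\circ\pi_f$ on $S$ as the sum of:

- a function bounded by $\mathsf D$ and constant on $N_0$ pieces;
- for each $i\ge1$, a function bounded by $2\eta_i$ and constant on $N_i$ pieces;
- a remainder bounded by $\eta_{i_*}\le2u/s$.

The pieces do not depend on $\phi$. For a partition of $S$ into $N$ pieces $E$, Cauchy–Schwarz gives
$$\mathbb E\sum_E|\mu_n(E)-\mu(E)|\le\sqrt{N\mu(S)/n}.$$
By (1) and Lemma 4.3, $\sqrt{N_i\mu(S)}\le Cs^2\ell(s)^3(s\eta_i)^{-k/2}$. The shell thus contributes at most
$$C\ell(s)^3\Big(n^{-1/2}(s^2)^{1-k/2}+s\sum_{i\le i_*}n^{-1/2}(s\eta_i)^{1-k/2}+su\Big).$$
For $u\le v\le4L^2$, we have $n^{-1/2}v^{1-k/2}\le Cu$. The last display is therefore at most $Cu\,\ell(s)^3(1+s\log n)$. Summing over the shells gives the result. ∎

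### 4.4 The approximation error

#### 4.4.1 Comparing contours and Mapper simplices

We need the following sampling condition.

> **(S)** For each $z$ with $\sigma_f(z)\ge\sqrt\delta$, there is $q\in P$ with $\mathrm d(q,z)\le\rho$ and $|f(q)-f(z)|\le\delta/8$.

The next lemma explains the clustering scale $\sqrt\delta$. It is large enough to bridge the gaps caused by errors on the filter, and too small to join distinct regular contours.

**Lemma 4.5.** *Assume $\max_P|g-f|\le\delta/16$ and (S), with $\rho\le\sqrt\delta/8$. There is a constant $C_0$ such that every $x\in P$ with $\kappa=\kappa_f(x)\ge C_0\sqrt\delta$ satisfies*
$$\mathrm d_H(\Delta(x),[x]_f)\le\rho+4\sqrt k\,\delta/\kappa.$$

*Proof.* Let $\Gamma=[x]_f$, $r=2\sqrt k\,\delta$ and $t=2r/\kappa$. For $C_0$ large, we have
$$t\le\sqrt\delta/8,\qquad 2\sqrt\delta\le\kappa/(2L),\qquad r\le\kappa^2/(4L).$$
Let $J$ be the cell containing $g(x)$, let $y$ be its center, and let $U\supset J$ be a cube of the cover.

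Every $q\in g^{-1}(U)$ satisfies $|f(q)-f(x)|\le r$. By Lemma 3.1(a), if such a point is within $t+\sqrt\delta$ of $\Gamma$, then it is within $t$ of $\Gamma$. By induction along chains, the cluster of $x$ in $g^{-1}(U)$ lies within $t$ of $\Gamma$. So does its subset $\Delta(x)$.

Conversely, let $z\in\Gamma$. Since $|y-f(z)|\le r$, Lemma 3.1(c) gives $z'\in f^{-1}(y)$ within $t$ of $z$. Moreover, $\sigma_f(z')\ge\kappa/2\ge\sqrt\delta$. Condition (S) then gives $q_z\in P$ with
$$\mathrm d(q_z,z)\le t+\rho\le\sqrt\delta/4,\qquad |g(q_z)-y|\le3\delta/16.$$
In particular, $g(q_z)\in J$.

If $z_1,z_2\in\Gamma$ are within $\sqrt\delta/2$ of each other, then $\mathrm d(q_{z_1},q_{z_2})\le\sqrt\delta$. Since $\Gamma$ is connected and $\mathrm d(x,q_x)\le\sqrt\delta$, all the $q_z$ lie in the cluster of $x$. This holds for every $U\supset J$, so $q_z\in\Delta(x)$. Hence $\Gamma$ lies within $t+\rho$ of $\Delta(x)$. ∎

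#### 4.4.2 Convergence rate for the approximation error

From now on, $\rho=c_1\delta^{1/\min(p,2)}$ with $c_1=\min(c_0,1/8)$. The next statement applies to a filter estimated by any method.

**Proposition 4.6.** *Let $\delta$ be small. Let $P\supset\{X_1,\dots,X_n\}$ and $g$ be arbitrary, possibly random. Let $\mathcal E$ be the event that $\max_P|g-f|\le\delta/16$ and (S) holds. Then*
$$\mathbb E\,\mathrm A_n^p\le C\big(\delta\,\ell(\delta)^3+\mathbb P(\mathcal E^c)\big).$$
*Condition (S) holds if $P$ contains a $c\delta$-net. It also holds with probability at least $1-1/n$ if $n\delta^{d_p}\ge C\log n$.*

*Proof.* On $\mathcal E$, Lemma 4.5 bounds the $i$-th term of $\mathrm A_n^p$ by
$$C\big(\rho^p+\delta/\kappa_f(X_i)+\mathbf 1_{\kappa_f(X_i)<C_0\sqrt\delta}\big).$$
Since $\rho^p\le\delta$, the first claim follows from (2). The claim on nets holds because $f$ is $L$-Lipschitz.

For the last claim, take a maximal $c_1\delta/(16L)$-separated subset of $\{\sigma_f\ge\sqrt\delta\}$. It has $O(\delta^{-d})$ points $z$. By Lemma 3.1(d), each set
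$$B(z,\rho/2)\cap f^{-1}(B(f(z),c_1\delta/16))$$
has mass at least $c\rho^{d-k}\delta^k\ge c\delta^{d_p}$. A union bound shows that the sample meets all these sets with probability at least $1-1/n$, and this implies (S). ∎

### 4.5 Proof of Theorem 4.1(i)

We use the following estimate, proved in Appendix B. It does not require tameness.

**Lemma 4.7.** *Suppose that $P$ is independent of the noise and that $|P|$ is polynomial in $n$. Then the estimator (3) satisfies $\max_P|g-f|\le C\varepsilon_n$ with probability at least $1-2/n$.*

For $C_1$ large, Proposition 4.6 now gives
$$\mathbb E\,\mathrm A_n^p\le C\varepsilon_n\log^3n\le Cr_n\log^4n.$$
Since $n^{-1/2}\le r_n$, the bound follows from (4), Proposition 4.4 and Jensen's inequality.

If $(d_p-2)\beta\le d$, then $n\delta^{d_p}\ge C_1^{d_p}\log n$, so the net is unnecessary. If $\mu$ is known, add to $P$ an independent sample of size $n^k$ from $\mu$, and use its empirical measure in place of $\mu_n$. Proposition 4.4 then applies with $u\le n^{-1/2}$. ∎

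## 5 The lower bound

This section proves the first term of Theorem 4.1(ii), with $\mu=\mathrm{Vol}$ and the loss $\widehat{\mathrm{GW}}_p$. The term $n^{-1/k}$ is dominated by the first one when $k\le2$. For $k\ge3$, it is proved in Appendix C.

We build Reeb spaces with an isolated part whose mass is hard to estimate. This part is a basin with two outlets, and its mass depends on the height of the lower outlet. This dependence is not differentiable, which prevents local errors from averaging out.

### 5.1 Islands in metric measure spaces

Fix $\gamma,w>0$ and an integer $I$. An *island* of an mm-space is a Borel set $A$ with two properties:

- it is at distance at least $\gamma$ from its complement;
- it is a disjoint union of Borel sets $B^1,\dots,B^I$, each of diameter at most $\gamma/2$ and of mass at least $w$.

Put $T=\lceil2w^{-I}\rceil$. The next lemma avoids any discussion of symmetries.

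**Lemma 5.1.** *Let $(S_t,\mathrm d_t,\nu_t)$, $0\le t\le T$, be mm-spaces with islands $A_t$. If some mm-space $S$ satisfies $\widehat{\mathrm{GW}}_p(S,S_t)<r$ for all $t$, then there are $s\ne t$ with*
$$|\nu_s(A_s)-\nu_t(A_t)|\le Cr^p,$$
*where $C$ depends only on $\gamma,w,I,p$.*

*Proof.* Glue the couplings along $S$. We obtain a random vector $(Z_0,\dots,Z_T)$, with $Z_t\sim\nu_t$, such that for an independent copy $Z'$,
$$\|\mathrm d_s(Z_s,Z_s')-\mathrm d_t(Z_t,Z_t')\|_{L^p}\le4r\qquad\text{for all }s,t.$$
Take $I$ independent copies $Z^1,\dots,Z^I$, and let $E_t=\{Z_t^i\in B_t^i\text{ for all }i\}$. Then $\Sigma=\sum_t\mathbb P(E_t)\ge(T+1)w^I\ge2$, and
$$\sum_{s\ne t}\mathbb P(E_s\cap E_t)\ge\Sigma^2-\Sigma\ge\Sigma^2/2.$$
Some pair $s\neq t$ therefore has $\mathbb P(E_s\cap E_t)\ge w^{2I}/2$. By independence,
$$\mathbb P(Z_s\in B_s^i,\ Z_t\in B_t^i)\ge w^{2I}/2\qquad\text{for every }i.$$
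If this event occurs while $Z_s'\in B_s^i$ and $Z_t'\notin A_t$, the two distances differ by at least $\gamma/2$. Hence $\mathbb P(Z_s\in B_s^i,\,Z_t\notin A_t)\le Cr^p$. Sum over $i$, then exchange $s$ and $t$. ∎

### 5.2 A family of filters

**Coordinates.** By Theorem 3.3, there is a $C^\infty$ tame map $f_*$. Its image has interior points. By Sard's theorem, after a translation, the image contains a closed ball $V$ of regular values centered at $0$.

Near a point of $f_*^{-1}(0)$, choose coordinates $(y,v)\in\mathbb R^k\times\mathbb R^{d-k}$ in which $f_*=y$ and $\mathrm{Vol}$ is Lebesgue measure. The second property is obtained by replacing $v_1$ by a primitive of the density. Write $y=r\theta$ with $\theta\in\mathbb S^{k-1}$, and set $z=(z_1,z')=(r^k/k-\mathrm{const},\,v)$.

We obtain an open set $O=\mathbb S^{k-1}\times\Omega$ of $M$, where $\Omega$ is a small ball centered at $0\in\mathbb R^m$. On $O$,
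$$d\mathrm{Vol}=d\theta\,dz,\qquad f_*(\theta,z)=r(z)\,\theta,$$
and $r$ is positive, smaller than the radius of $V$, and has no critical point. For $k=1$, $d\theta$ is counting measure on $\mathbb S^0$.

**The basin.** Fix a small closed ball $\Omega_0\subset\Omega$ centered at $0$. Let $\gamma>0$ be the distance in $M$ from $\mathbb S^{k-1}\times\frac12\Omega_0$ to the complement of $\mathbb S^{k-1}\times\operatorname{int}\Omega_0$.

Choose $\lambda>0$ with $\bar B(0,2\lambda)\subset\frac12\Omega_0$, and a partition of $\mathbb S^{k-1}$ into sets $\Theta_1,\dots,\Theta_I$ of positive measure. Take them small enough that each $\Theta_i\times\bar B(0,2\lambda)$ has diameter at most $\gamma/2$.

Let $H$ be a smooth even function on $\mathbb R$ with $H(x)=(|x|-\lambda)^2$ for $|x|\ge\lambda/2$. We require that its only critical point in $(-\lambda,\lambda)$ be a nondegenerate maximum at $0$, with $H(0)\le\lambda^2$. With $r_0=r(0)$, put
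$$F(z)=r_0+|z'|^2-H(z_1)$$
near $\Omega_0$. Extend $F$ to a Morse function on $\Omega$ that equals $r$ near $\partial\Omega$, and whose values are positive and smaller than the radius of $V$. This is possible by the relative density of Morse functions. The function $F$ has a minimum at $0$ and two saddles $(\pm\lambda,0)$ at height $r_0$.

**The perturbations.** Let $\chi$ be a smooth even cutoff, nonincreasing on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Let $h$ and $\varepsilon/h^\beta$ be small, and put $\chi_\pm(x)=\chi((x\mp\lambda)/h)$.

Consider smooth functions $a,b:\mathbb S^{k-1}\to[0,\varepsilon]$ whose derivatives of order $j\le\lceil\beta\rceil$ are $O(\varepsilon h^{-j})$. Define
$$F_\theta(z)=F(z)+\chi\Big(\frac{|z'|}{4h}\Big)\big(a(\theta)\chi_-(z_1)+b(\theta)\chi_+(z_1)\big).$$
Set $f_{a,b}(\theta,z)=F_\theta(z)\,\theta$ on $O$, and $f_{a,b}=f_*$ elsewhere.

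**Lemma 5.2.** *The maps $f_{a,b}$ satisfy Assumption 1 with fixed constants $K,L$. Each $\mathrm R_{f_{a,b}}$ has an island, with fixed parameters $\gamma,w,I$. Its mass is*
$$\mathcal M(a,b)=c_m\int_{\mathbb S^{k-1}}G(a(\theta),b(\theta))\,d\theta,$$
*where $c_m$ is the volume of the unit ball of $\mathbb R^{m-1}$, $q=(m-1)/2$, and*
$$G(a,b)=\int_{-\lambda}^{\lambda}\big(\min(a,b)+H-a\chi_--b\chi_+\big)_+^{q}\,dx.$$

*Proof.* Write $f=f_{a,b}$. The perturbation has $C^2$ and $C^\beta$ norms $O(\varepsilon/h^\beta)$. Extending through a tubular neighborhood of $M$ gives the required Hölder bound.

*Tameness.* The $z$-gradient of the perturbation is $O(\varepsilon/h)$, and it vanishes within distance $h$ of the saddles. So $F_\theta$ has the same finite critical set $Z$ as $F$, and $|\nabla F_\theta(z)|\asymp\operatorname{dist}(z,Z)$.

In polar coordinates on the target, $f$ reads $(\theta,z)\mapsto(\theta,F_\theta(z))$. Its differential is block triangular, so $\sigma_f\asymp|\nabla F_\theta|$ on $O$. This gives the first inequality in (1).

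For the second, $f$ and $f_*$ have the same fibers over the complement of $V$. It remains to consider points $x$ with $f(x)\in V$ and $\kappa_f(x)\le s$, for small $s$. The contour of such a point contains some $(\theta,z)\in O$ with $\operatorname{dist}(z,Z)\le Cs$. Therefore $f(x)$ belongs to
$$E=\{t\theta:\ |t-F_\theta(z_*)|\le Cs^2\text{ for some }z_*\in Z\}.$$
This set has Lebesgue measure $O(s^2)$. Its preimage outside $O$ has volume $O(s^2)$, because $f_*$ is a submersion over $V$. Its preimage inside $O$ has volume $O(s^2\ell(s))$, by Lemma A.1 applied to each $F_\theta$.

*The island.* Extend $F_\theta|_{\Omega_0}$ to $\mathbb R^m$ by its formula. It is strictly increasing in $|z'|$ and tends to infinity with $|z'|$. Its level set at height $r_0+t$ is thus a hypersurface of revolution over
$$\{x:\ -H(x)+a\chi_-(x)+b\chi_+(x)\le t\}.$$
The function in this display has a local minimum at $0$ and local maxima $a,b$ at $-\lambda,\lambda$. It has no other critical point, and it tends to $-\infty$ at both ends.

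Hence the level set has a bounded component exactly when $-H(0)\le t<\min(a,b)$. This component is unique and lies in $B(0,2\lambda)$. It gives a contour of $f$, which we call *inner*. Every other contour of $f$ contains a point outside $\mathbb S^{k-1}\times\operatorname{int}\Omega_0$, so it is at Hausdorff distance at least $\gamma$ from all inner contours.

Let $A$ be the closure of the set of inner contours, and let $B^i$ be its part over $\Theta_i$. The inner contours fill the set
$$\{(\theta,z):\ |z_1|<\lambda,\ F_\theta(z)<r_0+\min(a(\theta),b(\theta))\}.$$
At points of this set where $\chi_\pm(z_1)\ne0$, we have $|z'|^2<4h^2+\varepsilon$, so the cutoff in $z'$ equals $1$. Integrating in $z'$ gives the formula for the mass. Since $G\ge c$, each $B^i$ has mass bounded below. ∎

We record two consequences. The last set in the proof differs from the one for $a=b=0$ only inside $\{|F-r_0|\le\varepsilon\}$. Also, the integrand of $G(a,a)$ is nondecreasing in $a$, with derivative at least $c$ on $|x|\le\lambda/2$. Using Lemma A.1 for the first point, we get
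$$|G(a,b)-G(0,0)|\le C\varepsilon\,\ell(\varepsilon),\qquad G(a',a')-G(a,a)\ge c(a'-a)\quad(a'\ge a). \tag{5}$$

**Remark 2.** Fix $h$, take $a=b=t\varepsilon/T$ for $0\le t\le T$, and let $\varepsilon\to0$. By (5) and Lemma 5.1, one of these Reeb spaces is at distance at least $c\varepsilon^{1/p}$ from the first. So the exponent in Theorem 3.4 is optimal.

### 5.3 Two priors on the outlets

Now set
$$h=n^{-1/(2\beta+d)},\qquad J=\lceil\log n\rceil,\qquad \varepsilon=h^\beta/J^3.$$
Let $\varpi_0$ and $\varpi_1$ be the laws of $(\varepsilon/J)\,\mathrm{Bin}(J,1/2)$, conditioned on the binomial being even and odd respectively. Their difference is
$$\varpi=2^{1-J}\sum_{j=0}^J(-1)^j\binom Jj\delta_{j\varepsilon/J}.$$
Define two laws for the pair of outlet heights:
$$\Pi^+=\tfrac12(\varpi_0\otimes\varpi_0+\varpi_1\otimes\varpi_1),\qquad \Pi^-=\tfrac12(\varpi_0\otimes\varpi_1+\varpi_1\otimes\varpi_0).$$
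Then $\Pi^+-\Pi^-=\frac12\varpi\otimes\varpi$.

**Lemma 5.3.** *For every $\psi\in[0,1]$,*
$$\iint G(\psi a,\psi b)\,d\varpi(a)\,d\varpi(b)\ge c\,\psi\,\varepsilon/J^2.$$

*Proof.* We split the integral defining $G(a,b)$ at $|x|=\lambda-h$.

The two end intervals contribute $\Psi(0)+\Psi(|a-b|)$, where $\Psi(t)=\int_0^h(x^2-t)_+^q\,dx$. For $0<t<h^2$, the substitution $x^2=t+u^2$ gives
$$-\Psi'(t)=q\int_0^{\sqrt{h^2-t}}\frac{u^{m-2}}{\sqrt{u^2+t}}\,du,$$
which is nonincreasing in $t$. So $\Psi$ is continuous, convex and nonincreasing on $[0,\infty)$, and vanishes beyond $h^2$. By Pólya's criterion, such a function defines a positive definite kernel $\Psi(|a-b|)$. The end intervals therefore contribute a nonnegative amount to the double integral.

On the middle interval, $H\ge h^2\ge2\varepsilon$ and $\int H^{q-2}\le Ch^{-2}$. Taylor's formula shows that this interval contributes
$$\text{(an affine function of }a,b)+\Lambda\min(a,b)+O\big((a^2+b^2)/h^2\big),$$
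where $\Lambda=q\int_{|x|<\lambda-h}H^{q-1}\ge c$. The affine part integrates to zero, because $\varpi$ has total mass zero. Next, partial sums of alternating binomial coefficients and Cauchy–Schwarz give
$$\iint\min(a,b)\,d\varpi\,d\varpi=\int_0^\infty\varpi((t,\infty))^2\,dt=\frac\varepsilon J\sum_{j=0}^{J-1}\Big(2^{1-J}\binom{J-1}j\Big)^2\ge\frac\varepsilon{J^2}.$$
The double integral is thus at least $c\psi\varepsilon/J^2-C\psi^2\varepsilon^2/h^2$. Since $\varepsilon/h^2\le J^{-3}$, the claim follows. ∎

### 5.4 Proof of the lower bound

We construct priors $\Pi_0,\dots,\Pi_T$ on the maps $f_{a,b}$ with two properties.

1. The corresponding laws $\mathbb P_0,\dots,\mathbb P_T$ of the data are within $o(1)$ of each other in total variation.
2. There are intervals $\mathcal I_t$, at mutual distances at least $\tau=c\varepsilon/J^2$, such that $\Pi_t(\mathcal M\in\mathcal I_t)\to1$.

**The case $k=1$.** Let $\Pi_t$ be the point mass at $a=b=t\varepsilon/T$. Property 2 follows from (5). The Kullback–Leibler divergences are $O(nh^d\varepsilon^2)=o(1)$, which gives property 1.

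**The case $k\ge2$.** Take $N\asymp h^{1-k}$ smooth bumps $\psi_j:\mathbb S^{k-1}\to[0,1]$ at scale $h$. Their supports are disjoint and have measure $O(1/N)$, and $\int\psi_j\ge c/N$. Put
$$a=\sum_ja_j\psi_j,\qquad b=\sum_jb_j\psi_j.$$
Under $\Pi_t$, the pairs $(a_j,b_j)$ are independent, with law $\Pi^+$ for $j\le tN/T$ and law $\Pi^-$ otherwise.

The mass $\mathcal M$ is then a constant plus $N$ independent terms, each $O(\varepsilon\log n/N)$ by (5). Its standard deviation is $O(\varepsilon\log n/\sqrt N)=o(\varepsilon/J^2)$. By Lemma 5.3, its mean increases by at least $c\varepsilon/J^2$ from $\Pi_t$ to $\Pi_{t+1}$. Chebyshev's inequality gives property 2.

For property 1, note that the $2N$ coefficients act linearly on $f_{a,b}$, through bounded functions with disjoint supports of volume $O(h^d)$. With probability $1-o(1)$, each support contains at most $Cnh^d=Ch^{-2\beta}$ sample points.

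Condition on such a design. By sufficiency, the data carrying one coefficient $x$ reduce to a Gaussian variable $\mathcal N(sx,1)$, with $s\le Ch^{-\beta}$. Its densities under $x\sim\varpi_0$ and $x\sim\varpi_1$ differ by $2^{1-J}$ times a $J$-th finite difference of the Gaussian density $\varphi$. The step of this difference is $s\varepsilon/J\le CJ^{-4}$. Since $\|\varphi^{(J)}\|_1\le\sqrt{J!}$, the total variation distance is at most
$$(CJ^{-4})^J\sqrt{J!}\le(C/J^3)^J.$$
The same bound holds for replacing $\Pi^+$ by $\Pi^-$ in one pair. It is smaller than any negative power of $n$, so summing over $j$ gives property 1.

**Conclusion.** Let $\mathcal S_t$ be the set of mm-spaces at $\widehat{\mathrm{GW}}_p$-distance less than $c\tau^{1/p}$ from some $\mathrm R_{f_{a,b}}$ with $\mathcal M(a,b)\in\mathcal I_t$. For $c$ small, Lemma 5.1 shows that $\bigcap_t\mathcal S_t$ is empty.

For any estimator $\hat S_n$, some $t$ therefore satisfies $\mathbb P_0(\hat S_n\notin\mathcal S_t)\ge1/(T+1)$. By properties 1 and 2, the error under $\Pi_t$ is at least $c\tau^{1/p}$ with probability at least $1/(T+1)-o(1)$. Since $\tau\asymp r_n/\log^5n$, the proof is complete. ∎

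## 6 Confidence regions

Theorem 3.4 can be applied with the roles of the true and estimated filters exchanged. This turns a confidence band for the filter into a confidence ball for the Reeb space.

Let $n$ be even, and let $\mu',\mu''$ be the empirical measures of the two halves of the sample. Let $\hat f$ be an $L$-smooth estimator of $f$, and let $\varepsilon>0$. Define
$$b(x)=\begin{cases}8\varepsilon/\kappa_{\hat f}(x)&\text{if }\kappa_{\hat f}(x)\ge6\sqrt{L\varepsilon},\\ \mathsf D&\text{otherwise,}\end{cases}\qquad \bar b=\frac1n\sum_ib(X_i).$$
For $0<\alpha<1$, define the data-dependent radius $\hat\varrho$ by
$$\hat\varrho^{\,p}=\mathsf D^{p-1}\Big(3\bar b+W_1(\pi_{\hat f}\mu',\pi_{\hat f}\mu'')+W_1(\pi_{\hat f}\mu_n,\Delta\mu_n)+3\mathsf D\sqrt{\tfrac{\log(2/\alpha)}{2n}}\Big).$$

**Theorem 6.1.** *Let $f$ be any $L$-smooth map and $\mu$ any probability measure on $M$. If $\mathbb P(\|\hat f-f\|_\infty>\varepsilon)\le\alpha/2$, then*
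$$\mathbb P\big(\mathrm{GW}_p(\mathrm R_f,\mathbb M_n)\le\hat\varrho\big)\ge1-\alpha.$$
*Under Assumptions 1 and 2, one can choose $\hat f$ and $\varepsilon$, without using $K$, so that for fixed $\alpha$*
$$\mathbb E\,\hat\varrho\le C_\alpha\big((r_n+n^{-1/k})\log^4n\big)^{1/p}.$$

*Proof.* Let $Z=W_1(\pi_f\mu,\pi_f\mu_n)$ and $Z'=W_1(\pi_f\mu',\pi_f\mu'')$. Convexity of $W_1$ gives
$$\mathbb EZ\le\mathbb E\,W_1(\pi_f\mu,\pi_f\mu')\le\mathbb EZ'.$$
Changing one sample point changes $Z-Z'$ by at most $3\mathsf D/n$. By McDiarmid's inequality, with probability at least $1-\alpha/2$,
$$Z\le Z'+3\mathsf D\sqrt{\log(2/\alpha)/(2n)}.$$
When $\|\hat f-f\|_\infty\le\varepsilon$, Theorem 3.4 gives $\mathrm d_H([x]_f,[x]_{\hat f})\le b(x)$ for every $x$. Hence
$$Z'\le W_1(\pi_{\hat f}\mu',\pi_{\hat f}\mu'')+2\bar b,\qquad W_1(\pi_f\mu_n,\pi_{\hat f}\mu_n)\le\bar b.$$
The triangle inequality proves the coverage.

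For the second claim, let $\hat f$ be an $L$-smooth map within $C\varepsilon_n$ of $g$ on $P$, or zero if none exists. Since $P$ contains a net, Lemma 4.7 gives $\|\hat f-f\|_\infty\le\varepsilon:=C'\varepsilon_n$ with probability at least $1-2/n$.

On this event, Theorem 3.4 yields $b\le16\varepsilon/\kappa_f$ wherever $\kappa_f\ge12\sqrt{L\varepsilon}$. So $\mathbb E\bar b\le C\varepsilon_n\log^3n$ by (2). Replacing $\hat f$ by $f$ in the two Wasserstein terms costs at most $3\bar b$. Propositions 4.4 and 4.6, with exponent $1$, bound what remains. ∎

## 7 Discussion

Our bounds leave a polynomial gap in one regime: $k\ge3$, $p>1$, $\beta>d/(k-2)$ and $\mu$ unknown. Closing it seems to require covering numbers for nearly singular contours that are finer than Lemma 4.3. We have not optimized the logarithmic factors, and the tuning uses $\beta$ and $L$.

For $k\ge2$, the hardest filters have two singular sheets with almost the same image. We do not know whether the rate improves near a fixed structurally stable map, where this cannot happen. Finally, our results concern the metric and the measure of the Reeb space. They do not assert that the nerve has its homotopy type.

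## Appendix A. Proofs for Section 3

### A.1 Proof of Lemma 3.1

(a) The contour $\Gamma$ is a compact submanifold with tangent spaces $\ker Df$. A shortest geodesic from $\Gamma$ to $z$, of length $t$, leaves $\Gamma$ orthogonally. Taylor's formula along it gives
$$|f(z)-f(x)|\ge\kappa t-Lt^2/2\ge\kappa t/2\qquad\text{for }t\le\kappa/L.$$
On the connected set of the statement, $\mathrm d(\cdot,\Gamma)$ therefore takes no value in $(2r/\kappa,\kappa/L]$. The second claim follows.

(b) By (a), $[z]_f$ lies within $2r/\kappa$ of $\Gamma$. Hence $\kappa_f(z)\ge\kappa-2Lr/\kappa\ge\kappa/2$. Apply (a) again with the two contours exchanged.

(c) Let $Df^+$ be the pseudo-inverse of $Df$. Follow the vector field $Df^+(y-f(z))$ from $z$ for unit time. Within $B(z,s/(2L))$ we have $\sigma_f\ge s/2$, so the speed is at most $2|y-f(z)|/s\le s/(2L)$. The trajectory stays in this ball and ends in $f^{-1}(y)$.

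(d) Use normal coordinates $(u,v)\in(\ker Df_z)^\perp\times\ker Df_z$, with $|u|,|v|\le\rho/2$. For $c_0$ small,
$$\|\partial_uf-\partial_uf(0)\|\le s/2,\qquad |f(0,v)-f(z)|\le s\rho/8.$$
By the quantitative inverse function theorem, for each $v$ and each $R\le\rho/2$, the image of $\{|u|\le R\}$ under $f(\cdot,v)$ contains the closed ball of radius $sR/2$ around $f(0,v)$.

With $R=\rho/4$, we find $u$ with $f(u,v)=f(z)$. The ball of radius $ct$ around $u$ maps into $B(f(z),t)$, and Fubini's theorem gives the first bound.

With $R=\rho/2$, the image contains $B(f(z),s\rho/8)$. The Jacobian of $f(\cdot,v)$ is at most $Cs$, which gives the second bound. ∎

### A.2 Proof of Proposition 3.2

**Lemma A.1.** *Let $F$ be a real function on a compact manifold or a ball of dimension $m\ge2$. Suppose that its Hessian is bounded and that $|\nabla F|\ge c\operatorname{dist}(\cdot,Z)$, where $Z$ is finite and nonempty. Then $\{|F-t|\le s^2\}$ has volume at most $Cs^2\ell(s)$, uniformly in $t$.*

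*Proof.* The points at distance between $\rho$ and $2\rho$ from $Z$ are covered by $O(1)$ coordinate balls of radius $c'\rho$. On each ball, one partial derivative has modulus at least $c'\rho$. These points thus contribute $O(s^2\rho^{m-2})$. Sum over dyadic $\rho\ge s$, and add $O(s^m)$ for the remaining points. ∎

Let $f$ be a Morse function, so that $m=d$. Then $\sigma_f$ is comparable to the distance to the critical set, which gives the first inequality in (1). If $\kappa_f(x)\le s$, then $f(x)$ is within $Cs^2$ of a critical value. Lemma A.1 gives the second inequality. ∎

### A.3 Proof of Theorem 3.3

Draw $(A,b)$ uniformly in a Euclidean ball of arbitrary fixed radius, and let $f$ be the perturbed map. In this proof, constants may depend on $f_0$ and on the radius. All these maps are $C$-smooth.

For $0<s\le1/2$, take $s$-nets $\mathcal Z\subset M$ and $\mathcal W\subset\mathbb S^{k-1}$, with $O(s^{-d})$ and $O(s^{1-k})$ points respectively.

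Suppose that $\kappa_f(x)\le s$. There are then a point $z_0$ with $f(z_0)=f(x)$ and a unit vector $w_0$ with $|\nabla\langle w_0,f\rangle(z_0)|\le s$. Choose $z\in\mathcal Z$ and $w\in\mathcal W$ within $s$ of them. The gradient of $\langle w,f\rangle$ is $O(s)$ on $B(z_0,s)$, so
$$|\nabla\langle w,f\rangle(z)|\le Cs,\qquad|\langle w,f(x)-f(z)\rangle|\le Cs^2,\qquad|f(x)-f(z)|\le Cs. \tag{6}$$

We bound the probability of (6) for fixed $x\neq z$ and $w$. By orthogonal invariance, we may assume that $w$ is the last basis vector. Let $(a,b_k)$ be the last row of $(A,b)$, and make the unimodular substitution $a'=a+2b_kz$. The last component of the perturbation has gradient at $z$ equal to the projection of $a'$ on $T_zM$. Its increment from $z$ to $x$ is
$$\langle a',x-z\rangle+b_k|x-z|^2.$$

Put $r=|x-z|$. The conditions in (6) act as follows.

- The first confines $d$ coordinates of $a'$ to a ball of radius $Cs$.
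- Given $a'$, the second confines $b_k$ to an interval of length $Cs^2/r^2$.
- Given $b$, the third confines each of the other $k-1$ rows of $A$ to a slab of width $Cs/r$.

The probability of (6) is thus at most $Cs^d\min(1,s^2/r^2)(s/r)^{k-1}$. Summing over the nets and integrating in $x$, we obtain
$$\mathbb E\,\mathrm{Vol}\{\kappa_f\le s\}\le C\int_0^Cr^{m-1}\min(1,s^2/r^2)\,dr\le Cs^2\ell(s).$$
The first condition alone, taken at $z=x$, gives
$$\mathbb E\,\mathrm{Vol}\{\sigma_f\le s\}\le Cs^{1-k}s^d=Cs^m.$$
Consequently,
$$\sum_{j\ge1}j^{-3}\Big(2^{jm}\,\mathrm{Vol}\{\sigma_f\le2^{-j}\}+4^j\,\mathrm{Vol}\{\kappa_f\le2^{-j}\}\Big)$$
has finite expectation. Whenever this sum is finite, (1) holds for some $K$. ∎

### A.4 Proof of Theorem 3.4

A central difference along a geodesic gives $\|D(f-g)\|\le\varepsilon/t+Lt$ for every $t>0$. Hence $|\sigma_f-\sigma_g|\le2\sqrt{L\varepsilon}$.

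Let $\kappa=\kappa_f(x)\ge6\sqrt{L\varepsilon}$. On $[x]_g$ we have $|f-f(x)|\le2\varepsilon$. By Lemma 3.1(a), $[x]_g$ lies within $4\varepsilon/\kappa$ of $[x]_f$. Therefore
$$\kappa_g(x)\ge\kappa-4L\varepsilon/\kappa-2\sqrt{L\varepsilon}\ge\kappa/2.$$
We can now apply Lemma 3.1(a) to $g$. It places $[x]_f$ within $8\varepsilon/\kappa$ of $[x]_g$.

For the last claim, couple $\pi_f\mu$ and $\pi_g\mu$ through $x\sim\mu$, and use (2). ∎

## Appendix B. Proof of Lemma 4.7

Write $h=h_n$. Since $nh^d/\log n\to\infty$, Chernoff's bound on a net shows the following with probability at least $1-1/n$. Every geodesic ball of radius $c'h$ contains at least $N=\lfloor cnh^d\rfloor$ sample points, and every Euclidean ball of radius $h$ contains at most $Cnh^d$. Here $c'$ is any fixed small constant. We condition on such a design.

Fix points $u_1,\dots,u_Q$ in the ball of radius $1/2$ of $\mathbb R^d$ that are unisolvent for polynomials of degree less than $\beta$. In normal coordinates at $x$, form $N$ disjoint $Q$-tuples of sample points, with the $j$-th point of each tuple within $c'h$ of $hu_j$. For $c'$ small, each tuple has bounded Lagrange weights for evaluation at $x$.

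Let $w^0$ be the average of these $N$ weight vectors. Then
$$\sum_i(w_i^0)^2\le C/(nh^d),\qquad \sum_i|w_i^0|\le C.$$
Taylor's formula in the chart shows that $w^0$ reproduces each function $(\cdot-x)^\alpha$ at $x$, up to $O(h^\beta)$. Since $\log n/(nh^d)=\varepsilon_n^2$, the minimizer $w$ of (3) satisfies
$$\Phi(w)\le\Phi(w^0)\le C\varepsilon_n^2.$$
It follows that $\sum_i w_i^2\le C\varepsilon_n^2/\log n=C/(nh^d)$, and that $\sum_i|w_i|\le C$ by Cauchy–Schwarz.

Expanding the extension of $f$ at $x$ gives
$$\Big|\sum_iw_if(X_i)-f(x)\Big|\le C\sqrt{\Phi(w)}+Ch^\beta\sum_i|w_i|\le C\varepsilon_n.$$
The noise $\sum_iw_i\xi_i$ is Gaussian, with variance at most $C\varepsilon_n^2/\log n$. A union bound over $P$ finishes the proof. ∎

## Appendix C. The lower bound $n^{-1/k}$

Let $k\ge3$. It suffices to treat $\mathrm{GW}_1$, with the filter fixed and equal to the map $f_*$ of Section 5.2.

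**The family of measures.** One component of $f_*^{-1}(V)$ is fibered by contours $\Gamma_y$, $y\in V$. We identify $\Gamma_y$ with $y$. The interior of $V$ is then open in the Reeb space, and the pushforward of $\mathrm{Vol}$ has a smooth positive density there.

For $y'$ near $y$, the contour $\Gamma_{y'}$ is the normal graph over $\Gamma_y$ of a section $Df_*^+(y'-y)+O(|y'-y|^2)$. Hence
$$\mathrm d_H(y,y')=\|y'-y\|_y+O(|y'-y|^2),\qquad\|v\|_y=\max_{z\in\Gamma_y}|Df_*^+(z)\,v|. \tag{7}$$
These norms are uniformly equivalent to the Euclidean norm, and they depend in a Lipschitz way on $y$.

Divide a fixed cube $Q\subset\operatorname{int}V$ into $N\in[4n,Cn]$ cubes of side $\eta\asymp n^{-1/k}$, and cut each of them into two halves. Let $\phi_j$ be supported on the contours over the $j$-th cube and constant over each half, with $\int\phi_j\,d\mathrm{Vol}=0$ and with values of modulus in $[1/4,1/2]$.

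For $\omega\in\{\pm1\}^N$, let $\mu_\omega$ have density $1+\sum_j\omega_j\phi_j$. Let $\mathrm R_\omega$ be the resulting mm-space.

**Claim.** *For a small fixed $\epsilon>0$ and any $\omega_0$, at most $2^{N/2}$ vectors $\omega$ satisfy $\mathrm{GW}_1(\mathrm R_{\omega_0},\mathrm R_\omega)<\epsilon^2\eta$.*

The claim implies the bound. Draw $\omega$ uniformly. The likelihood involves at most $n\le N/4$ of its coordinates, so every $\omega$ has posterior probability at most $2^{-3N/4}$. By the triangle inequality, any estimate is within $\epsilon^2\eta/2$ of at most $2^{N/2}$ of the spaces $\mathrm R_\omega$. Its error is therefore at least $\epsilon^2\eta/2$ with probability at least $1-2^{-N/4}$.

*Proof of the claim.* We encode each such $\omega$ by a short record. The constants $C$ below do not depend on $\epsilon$.

Choose a common embedding and a coupling $(a,b)$ of $\mathrm R_{\omega_0}$ and $\mathrm R_\omega$ with mean distance less than $\epsilon^2\eta$. Call a pair *good* if its distance is at most $\epsilon\eta$ and $a$ is a contour with $\kappa_{f_*}\ge\epsilon$. By Markov's inequality and (1), good pairs have probability at least $1-C\epsilon$.

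Let $r=\eta\log n$. Choose a maximal family of good pairs $(a_i,b_i)$ such that the $b_i$ lie in $Q$ and are $r$-separated in Euclidean distance. There are $O(N/\log^kn)$ such pairs. Record them to precision $\epsilon\eta$. By Lemma 4.3, each pair requires $O_\epsilon(\log n)$ bits, so there are $2^{o(N)}$ possible records.

Suppose that $\omega$ and $\omega'$ have the same record. Glue their couplings into a triple $(a,b,b')$. With probability at least $1-C\epsilon$, both pairs are good, and then
$$|\mathrm d_H(b,b_i)-\mathrm d_H(b',b_i)|\le C\epsilon\eta\qquad\text{for all }i. \tag{8}$$

Call $y\in Q$ a *hole* if no $b_i$ is within $2r$ of it. By maximality, $B(y,r)\cap Q$ then contains no second coordinate of a good pair. The union of these balls has mass at most $C\epsilon$ in $Q$. By Vitali's covering lemma, for any fixed $A$, the points of $Q$ within $Ar$ of a hole or of $\partial Q$ have mass at most $C_A\epsilon+o(1)$.

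Take $A$ large. Consider a point $b\in Q$ outside this set for which (8) holds. Some $b_i$ is within $2r$ of $b$, so (8) gives $b'\in V$ and $|b-b'|\le Cr$.

Suppose that $b'\ne b$, and let $e=(b-b')/\|b-b'\|_b$. For a large constant $A'$, chosen before $A$, the point $b+A're$ is not a hole. So some $b_i$ satisfies
$$\|b_i-b-A're\|_b\le A'r/10.$$
The convex function $t\mapsto\|b_i-b+te\|_b$ is at most $A'r/10$ at $t=-A'r$, and at least $9A'r/10$ at $t=0$. Its slope on $t\ge0$ is therefore at least $4/5$. With (7) and (8), this gives
$$\tfrac45\|b-b'\|_b\le\|b_i-b'\|_b-\|b_i-b\|_b\le C\epsilon\eta+O(r^2)\le C\epsilon\eta.$$

The points within $C\epsilon\eta$ of the boundary of a half-cube have mass $O(\epsilon)$. Thus, outside an event of probability $C\epsilon$, whenever $b\in Q$ the point $b'$ lies in the same half-cube as $b$.

Each index with $\omega_j\neq\omega_j'$ gives a half-cube whose mass under $\omega$ exceeds its mass under $\omega'$ by at least $c/N$. So $\omega$ and $\omega'$ differ in at most $C\epsilon N$ coordinates. The total number of vectors is at most
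$$2^{o(N)}\sum_{j\le C\epsilon N}\binom Nj,$$
which is less than $2^{N/2}$ for small $\epsilon$. ∎
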